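\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}

\title{A convolution formula for the Leibniz differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kring}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\glie}{\g_{\mathrm{Lie}}}
\newcommand{\filt}{\mathsf{f}}
\newcommand{\lieopd}{\mathsf{Lie}}
\newcommand{\leibopd}{\mathsf{Leib}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\ce}{\mathrm{CE}}

\begin{document}

\begin{abstract}
Powell proved Loday's conjecture that the differential of the Leibniz complex $T(s\g)$ preserves the primitive filtration, and identified the associated graded complex. This note derives his theorem from one elementary identity: the Leibniz differential is the convolution of an explicit iterated commutator with the identity map. Both assertions are read off by evaluating this identity on a product of Lie elements.

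Short proofs are then given that Pirashvili's subcomplex has homology only in degree one when $\g$ is free, and that its desuspension carries a natural $L_\infty$-structure, unique up to natural isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

The homology of a Leibniz algebra $\g$ is computed by Loday's complex $(T(s\g),d)$, whose underlying space is the tensor algebra on the suspension of $\g$. The differential is not a derivation of this algebra. Nevertheless, Pirashvili \cite{Pi} found that it preserves the free graded Lie algebra
\[
L:=\lieopd(s\g)\subset T(s\g);
\]
this was also proved by Uchino \cite{U}. Loday conjectured \cite[Conjecture 2]{Pi} that $d$ preserves every term of the primitive filtration, where $\filt_n$ is spanned by the products of at most $n$ elements of $L$. The conjecture is settled by the main theorem of Powell's paper \cite{Po}, which reads as follows over a field of characteristic zero.

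\begin{THM}[Theorem \ref{thm:filt}]
\label{THM:filt}
The subspaces $\filt_n$ form an increasing, exhaustive filtration of $(T(s\g),d)$ by subcomplexes. Moreover, $L$ is a subcomplex and $\filt_n/\filt_{n-1}\cong S^n(L,d)$ as complexes, naturally in $\g$.
\end{THM}

The purpose of this note is to give a simpler proof. Write $\Delta X=\sum X'\otimes X''$ for the shuffle coproduct of $T(s\g)$. Proposition \ref{prop:conv} exhibits an explicit map $p:T(s\g)\to L$ such that
\[
dX=\sum p(X')\,X''.
\]
This is checked by a recursion of a few lines. If $X$ is a product of $n$ elements of $L$, each term on the right is obtained by replacing a non-empty set of factors by a single element of $L$. The number of factors therefore cannot increase, and the terms in which it stays equal to $n$ give the differential of $S^n(L)$. There is no further step.

In \cite{Po}, the theorem is reached through the action of the Lie quotient $\glie$ on $T(s\g)$ and a product rule for $d$ with a correction term; one induction then treats $L$ and another treats products of Lie elements. Two further routes can be extracted from earlier work. The first presents $T(s\g)$ as a quotient of the enveloping algebra of a differential graded Lie algebra $\glie\ltimes L$, following Mostovoy \cite{M}. The second establishes that $d$ is a coderivation (cf.\ \cite{Lcup,O}), identifies $T(s\g)$ with the cofree cocommutative coalgebra on $L$, and applies the description of the coderivations of that coalgebra (cf.\ \cite{KS,STZ}). The proof given here uses no action, no auxiliary Lie algebra and no cofreeness. Pirashvili's theorem and the coderivation property are both consequences of the formula, and the stability of $\filt_n$ is obtained over any commutative ring.

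The ingredients of the formula have a history. The map $p$ is Pirashvili's, who showed that it agrees with $d$ on $L$ \cite[Proposition 2.2]{Pi}. Convolution formulas of the same shape are known for \emph{derivations} of the tensor algebra: see Wigner \cite{W}, Pirashvili \cite[Proposition 4.1]{Pi} and Menous--Patras \cite{MP}. The recursion below is modelled on the proof of \cite[Proposition 4.1]{Pi}. What appears to be new is that such a formula holds for $d$ itself on the whole of $T(s\g)$, and that this contains Theorem \ref{THM:filt}.

The two other principal theorems of \cite{Po} can also be proved briefly. The first was conjectured by Pirashvili and is due to Mostovoy \cite{M}; the proof here is Powell's comparison argument, with an induction on weight in place of the spectral sequence.

\begin{THM}[Theorem \ref{thm:free}]
If $\g$ is the free Leibniz algebra on $V$, then $H_1(L,d)\cong\lieopd(V)$ and $H_i(L,d)=0$ for $i\neq1$.
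\end{THM}

\begin{THM}[Theorem \ref{thm:linf}]
The complex $s^{-1}(L,d)$ has a natural $L_\infty$-structure whose binary operation on $\g$ is, up to sign, $(x,y)\mapsto xy-yx$. Any two such structures are naturally isomorphic.
\end{THM}

The construction used for existence is that of Kotov and Strobl \cite{KS}, as developed by Sheng, Tang and Zhu \cite[Section 6]{STZ}. Uniqueness is proved by the method of acyclic models, which shortens the obstruction theory of \cite{Po}. No result of \cite{Pi}, \cite{M} or \cite{Po} is assumed.

\subsection{Notation and conventions}

The ground field $\kring$ has characteristic zero. Gradings are homological, $|a|$ is the degree of a homogeneous element and the Koszul sign rule is in force. Thus $s\g$ is $\g$ placed in degree one and $[a,b]=ab-(-1)^{|a||b|}ba$. The product of $T(s\g)$ is written as juxtaposition and that of the graded symmetric algebra $S^*(-)$ as $\odot$. The degree $t$ part of $L$ is $L_t$. `Natural' refers to morphisms of Leibniz algebras.

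\part{The primitive filtration}

\section{Background}

This Section fixes the definitions and states the form of the Poincar\'e--Birkhoff--Witt theorem that is used.

\subsection{The Leibniz complex}

A (right) Leibniz algebra is a vector space $\g$ with a bilinear product such that $x(yz)=(xy)z-(xz)y$. Its quotient by the span of the squares is a Lie algebra, $\glie$. To distinguish the product of $\g$ from that of $T(s\g)$, put $sx\circ sy:=s(xy)$. The Leibniz differential \cite{LP} is given, for $v_1,\ldots,v_n\in s\g$, by
\begin{equation}
\label{eqn:d}
d(v_1\cdots v_n)=\sum_{i<j}(-1)^{j+1}\,v_1\cdots v_{i-1}(v_i\circ v_j)v_{i+1}\cdots\widehat{v_j}\cdots v_n .
\end{equation}

\subsection{The coproduct and the filtration}

Let $L\subset T(s\g)$ be the graded Lie subalgebra generated by $s\g$. For $n\in\nat$, let $\filt_n$ be the span of the products of at most $n$ elements of $L$; in particular, $\filt_0=\kring$. Put $\filt_{-1}=0$.

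The shuffle coproduct is the algebra morphism $\Delta:T(s\g)\to T(s\g)\otimes T(s\g)$ with $\Delta v=v\otimes1+1\otimes v$ for $v\in s\g$. It is coassociative and cocommutative. A commutator of primitive elements is primitive, so every element of $L$ is primitive. Hence, for homogeneous $a_1,\ldots,a_n\in L$,
\begin{equation}
\label{eqn:delta}
\Delta(a_1\cdots a_n)=\prod_{i=1}^n(a_i\otimes1+1\otimes a_i)=\sum_{I\subset\{1,\ldots,n\}}\varepsilon(I)\,a_I\otimes a_{I^c}.
\end{equation}
Here $a_I$ is the product of the $a_i$ with $i\in I$, taken in order, and $\varepsilon(I)$ is the Koszul sign for moving these factors to the front.

The enveloping algebra of the free graded Lie algebra on $s\g$ is $T(s\g)$, so the Poincar\'e--Birkhoff--Witt theorem takes the following form.

\begin{prop}[{\cite[Appendix B, Section 2]{Q}}]
\label{prop:pbw}
\
\begin{enumerate}
\item The map $a_1\odot\cdots\odot a_n\mapsto a_1\cdots a_n$ induces an isomorphism of graded vector spaces $S^n(L)\cong\filt_n/\filt_{n-1}$.
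\item The symmetrization $\sigma:S^*(L)\to T(s\g)$, which sends $a_1\odot\cdots\odot a_n$ to the average of the Koszul-signed products of the $a_i$ in all orders, is an isomorphism of coalgebras.
\end{enumerate}
\end{prop}

In Part 1, only the first statement is used, and only to identify the space $\filt_n/\filt_{n-1}$.

\section{The differential as a convolution}
\label{sect:conv}

This Section proves the formula for $d$ and deduces Theorem \ref{THM:filt}.

\subsection{The formula}

\begin{defn}
Let $p:T(s\g)\to L$ be the linear map of degree $-1$ defined, for $v,w\in s\g$, by
\[
p(1)=p(v)=0,\qquad p(vw)=-\,v\circ w,\qquad p(vY)=-[v,p(Y)]\quad\text{if }|Y|\geq2 .
\]
Explicitly, $p(v_1\cdots v_n)=(-1)^{n-1}[v_1,[v_2,\ldots,[v_{n-2},v_{n-1}\circ v_n]\ldots]]$ for $n\geq2$.
\end{defn}

\begin{prop}
\label{prop:conv}
For $X\in T(s\g)$ with $\Delta X=\sum X'\otimes X''$, one has $dX=\sum p(X')X''$.
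\end{prop}

\begin{proof}
Put $DX:=\sum p(X')X''$. As $d1=D1=0$, it is enough to show that $d$ and $D$ satisfy the same recursion. Let $v\in s\g$ and $X=v_1\cdots v_n$ with $v_j\in s\g$. Separating off the terms of $d(vX)$ that have $i=1$ in \eqref{eqn:d} gives
\begin{equation}
\label{eqn:rec}
d(vX)+v\,dX=\sum_{j=1}^n(-1)^j\,(v\circ v_j)\,v_1\cdots\widehat{v_j}\cdots v_n .
\end{equation}
On the other hand, $\Delta(vX)=\sum\big(vX'\otimes X''+(-1)^{|X'|}X'\otimes vX''\big)$, so that
\begin{align*}
D(vX)+v\,DX&=\sum\big(p(vX')+(-1)^{|X'|}p(X')v+v\,p(X')\big)X''\\
&=\sum\big(p(vX')+[v,p(X')]\big)X''.
\end{align*}
By the definition of $p$, the expression $p(vX')+[v,p(X')]$ equals $-v\circ X'$ if $|X'|=1$ and is zero otherwise. The terms of $\Delta X$ with $|X'|=1$ are the $(-1)^{j-1}v_j\otimes v_1\cdots\widehat{v_j}\cdots v_n$. The sum is thus the right hand side of \eqref{eqn:rec}.
\end{proof}

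\begin{exam}
The formula is what results from commuting the new letter $v_i\circ v_j$ to the front in each term of \eqref{eqn:d}. For $u,v,w\in s\g$,
\begin{align*}
d(uvw)&=-(u\circ v)w+(u\circ w)v+u(v\circ w)\\
&=-(u\circ v)w+(u\circ w)v-(v\circ w)u+[u,v\circ w]\\
&=p(uv)w-p(uw)v+p(vw)u+p(uvw).
\end{align*}
\end{exam}

\subsection{Loday's conjecture}

\begin{thm}
\label{thm:filt}
Let $\g$ be a Leibniz algebra. Then $L$ is a subcomplex of $(T(s\g),d)$, and
\[
\kring=\filt_0\subset\filt_1\subset\filt_2\subset\cdots\subset T(s\g)
\]
is an exhaustive filtration by subcomplexes. For every $n\in\nat$, multiplication induces a natural isomorphism of complexes $S^n(L,d)\cong\filt_n/\filt_{n-1}$.
\end{thm}

\begin{proof}
The filtration is exhaustive since $(s\g)^{\otimes n}\subset\filt_n$. For homogeneous $a_1,\ldots,a_n\in L$, Proposition \ref{prop:conv} and \eqref{eqn:delta} give
\begin{equation}
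\label{eqn:main}
d(a_1\cdots a_n)=\sum_{\emptyset\neq I\subset\{1,\ldots,n\}}\varepsilon(I)\,p(a_I)\,a_{I^c}.
\end{equation}
For $n=1$, this says that $da=p(a)\in L$. In general, the term indexed by $I$ is a product of $n-|I|+1\leq n$ elements of $L$, whence $d\filt_n\subset\filt_n$. Modulo $\filt_{n-1}$ only the singletons remain:
\[
d(a_1\cdots a_n)\equiv\sum_{i=1}^n\varepsilon(\{i\})\,(da_i)\,a_1\cdots\widehat{a_i}\cdots a_n .
\]
This is the formula for the differential of $S^n(L,d)$, so the natural isomorphism of Proposition \ref{prop:pbw}(1) is a chain map.
\end{proof}

\begin{rem}
\
\begin{enumerate}
\item The proof of \eqref{eqn:main} involves neither division nor the Leibniz relation. The inclusions $dL\subset L$ and $d\filt_n\subset\filt_n$ therefore hold for any module with a bilinear product over any commutative ring. The Leibniz relation is needed only to have $d^2=0$.
\item Loday phrased his conjecture in terms of the Eulerian idempotents. The image of the $i$th idempotent is $\sigma(S^i(L))$ (cf.\ \cite[Chapter 3]{R}) and $\filt_n=\bigoplus_{i\leq n}\sigma(S^i(L))$, so his statement is equivalent to $d\filt_n\subset\filt_n$ for all $n$.
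\end{enumerate}
\end{rem}

\section{Application to free Leibniz algebras}

This Section computes the homology of $L$ when $\g$ is free. The following classical facts are used.

\begin{prop}
\label{prop:classical}
\
\begin{enumerate}
\item \cite[Section 10.6]{Lbook} The canonical algebra morphism $\pi:T(s\g)\to S^*(s\glie)$ is a chain map from the Leibniz complex to the Chevalley--Eilenberg complex $\ce(\glie)$.
\item \cite[Section 3]{LP}, \cite[Section 7.2]{Wei} If $\g=\leibopd(V)$ is free, so that $\glie=\lieopd(V)$, then both complexes have homology $\kring\oplus sV$. In particular, $\pi$ is a quasi-isomorphism.
\end{enumerate}
\end{prop}

Since the target of $\pi$ is graded commutative, $\pi$ kills $L_t$ for $t\geq2$. It thus restricts to a chain map $q:L\to s\glie$, the target having zero differential.

\begin{thm}
\label{thm:free}
If $\g=\leibopd(V)$, then $q:(L,d)\to s\lieopd(V)$ is a quasi-isomorphism.
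\end{thm}

\begin{proof}
Give $V$ weight one. All differentials and maps preserve weight, and $L$ and $s\glie$ lie in positive weights. Filter $\ce(\glie)$ by the subcomplexes $S^{\leq n}(s\glie)$. Then $\pi$ is filtered and, by Theorem \ref{thm:filt}, it induces $S^n(q)$ on the $n$th subquotients.

Let $w\geq1$ and suppose that $q$ is a quasi-isomorphism in weights less than $w$. For $n\geq2$, the weight $w$ part of an $n$th tensor power involves only factors of weight less than $w$. By the K\"unneth theorem and the exactness of symmetric group coinvariants, $S^n(q)$ is a quasi-isomorphism in weight $w$. The filtrations are finite in this weight, so the map induced by $\pi$ on the quotients by the first filtration terms is also a quasi-isomorphism in weight $w$. The same holds for $\pi$, by Proposition \ref{prop:classical}, and hence for $q$, by the five lemma.
\end{proof}

\part{The natural $L_\infty$-structure}

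\section{Existence and uniqueness}

This Section transports $d$ to $S^*(L)$ and shows that the resulting $L_\infty$-structure is determined, up to isomorphism, by its lowest terms.

\subsection{Recollections}

An $L_\infty$-structure on $s^{-1}L$ is a coderivation $\partial$ of the coalgebra $S^*(L)$, of degree $-1$, with $\partial^2=0$. Its components $S^n(L)\to L$ are written $\partial_{n,1}$. An $L_\infty$-morphism is a morphism of differential graded coalgebras.

The primitives of $S^*(L)$ are $L$. By cofreeness \cite[Appendix B]{Q}, coalgebra endomorphisms $F$ of $S^*(L)$ correspond to linear maps $f:S^{>0}(L)\to L$ of degree zero, via
\begin{equation}
\label{eqn:F}
F(a_1\odot\cdots\odot a_n)=\sum\pm\, f(a_{I_1})\odot\cdots\odot f(a_{I_r}).
\end{equation}
The sum is over the unordered partitions $\{I_1,\ldots,I_r\}$ of $\{1,\ldots,n\}$, with Koszul signs, and $a_I$ here denotes the symmetric product. If $f|_L=\id$, then $F$ is invertible.

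\subsection{Two lemmas}

The first statement is known (cf.\ \cite{Lcup,O,KS}); it is a formal consequence of Proposition \ref{prop:conv}.

\begin{lem}
\label{lem:coder}
The Leibniz differential is a coderivation of $(T(s\g),\Delta)$.
\end{lem}

\begin{proof}
Write $\sum X'\otimes X''\otimes X'''$ for the iterated coproduct of $X$. Since $p$ takes primitive values,
\[
\Delta dX=\sum p(X')X''\otimes X'''+\sum(-1)^{(|X'|-1)|X''|}X''\otimes p(X')X'''.
\]
The first sum is $(d\otimes\id)\Delta X$. By cocommutativity, the second is $\sum(-1)^{|X'|}X'\otimes p(X'')X'''$, which is $(\id\otimes d)\Delta X$.
\end{proof}

\begin{lem}
\label{lem:lift}
Let $t\geq3$ and let $\theta:(s\g)^{\otimes t}\to L_{t-1}$ be a natural linear map with $d\theta=0$. Then $\theta=dh$ for some natural linear map $h:(s\g)^{\otimes t}\to L_t$.
\end{lem}

\begin{proof}
In the free Leibniz algebra on $e_1,\ldots,e_t$, consider the cycle $z=\theta(se_1\cdots se_t)$. Naturality under rescaling of the generators shows that $z$ has degree one in each $e_i$. By Theorem \ref{thm:free}, $z=db$ with $b\in L_t$. As $d$ preserves the multidegree, $b$ can also be taken of degree one in each $e_i$. For elements $x_1,\ldots,x_t$ of any $\g$, define $h(sx_1\cdots sx_t)$ to be the image of $b$ under the morphism $e_i\mapsto x_i$. This is multilinear and natural, and $dh=\theta$ by the naturality of $\theta$.
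\end{proof}

\subsection{The theorem}

\begin{thm}
\label{thm:linf}
Fix $\lambda\in\kring^\times$. There is a natural $L_\infty$-structure $\partial$ on $s^{-1}L$ such that
\begin{equation}
\label{eqn:init}
\partial_{1,1}=d,\qquad\partial_{2,1}(sx\odot sy)=-\lambda\,s(xy-yx)\quad\text{for }x,y\in\g.
\end{equation}
Any two natural $L_\infty$-structures satisfying \eqref{eqn:init} are related by a natural $L_\infty$-isomorphism that is the identity on $L$.
\end{thm}

\begin{proof}
\emph{Existence.} Let $\sigma_\lambda:S^*(L)\to T(s\g)$ be $(2\lambda)^n\sigma$ on $S^n(L)$. It is a natural isomorphism of coalgebras by Proposition \ref{prop:pbw}(2). By Lemma \ref{lem:coder}, $\partial:=\sigma_\lambda^{-1}d\,\sigma_\lambda$ is a natural $L_\infty$-structure. It restricts to $d$ on $L$, and the second condition of \eqref{eqn:init} follows from
\[
d\,\sigma(sx\odot sy)=\tfrac12\,d\big((sx)(sy)-(sy)(sx)\big)=-\tfrac12\,s(xy-yx).
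\]

\emph{Uniqueness.} Let $\partial$ and $\partial'$ be two such structures. For a natural map $f$ with $f|_L=\id$, let $F$ be given by \eqref{eqn:F} and put $E:=\partial'F-F\partial$. Then
\[
\Delta E=(E\otimes F+F\otimes E)\Delta,\qquad\partial'E=-E\partial,\qquad E|_L=0 .
\]
The map $f$ is adjusted one homological degree at a time so as to obtain $E=0$. Start from the projection onto $L$, for which $F=\id$. The part of $S^*(L)$ of degree at most two is $\kring\oplus L_1\oplus L_2\oplus S^2(s\g)$, and $E$ vanishes there by \eqref{eqn:init}.

Suppose that $E$ vanishes in degrees less than $t$, where $t\geq3$. For $X$ of degree $t$, the first identity shows that $EX$ is primitive, so that $EX\in L_{t-1}$. The second then shows that $dEX=0$. The degree $t$ part of $S^*(L)$ is naturally isomorphic to $(s\g)^{\otimes t}$ via $\sigma$, so Lemma \ref{lem:lift} provides a natural map $h$ to $L_t$ with $E=dh$ in degree $t$. Since $E|_L=0$, one can precompose $h$ with the projection onto $S^{\geq2}(L)$ and so assume that $h|_{L_t}=0$.

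Replace $f$ by $f-h$ in degree $t$. As $L$ is positively graded, \eqref{eqn:F} shows that $F$ is unchanged in lower degrees and changes by $-h$ in degree $t$. Hence $E$ now vanishes in degrees at most $t$. Each degree of $f$ is modified at most once, so the process defines a natural coalgebra isomorphism $F$ with $F|_L=\id$ and $\partial'F=F\partial$.
\end{proof}

\begin{rem}
The normalization in \cite{Po} is $\lambda=1$. Since $d[sx,sy]=-s(xy+yx)$, one has $H_1(L,d)\cong\glie$, and the operation induced there by $\partial_{2,1}$ is $-2\lambda$ times the Lie bracket. The choice $\lambda=\frac12$ thus gives the bracket itself, up to sign; in that case $\partial$ is just the Leibniz differential, read through $\sigma$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{KS} A.~Kotov and T.~Strobl, \emph{The embedding tensor, Leibniz--Loday algebras, and their higher gauge theories}, Comm. Math. Phys. \textbf{376} (2020); arXiv:1812.08611.

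\bibitem{Lcup} J.-L.~Loday, \emph{Cup-product for Leibniz cohomology and dual Leibniz algebras}, Math. Scand. \textbf{77} (1995), 189--196.

\bibitem{Lbook} J.-L.~Loday, \emph{Cyclic homology}, second edition, Grundlehren Math. Wiss. 301, Springer, 1998.

\bibitem{LP} J.-L.~Loday and T.~Pirashvili, \emph{Universal enveloping algebras of Leibniz algebras and (co)homology}, Math. Ann. \textbf{296} (1993), 139--158.

\bibitem{MP} F.~Menous and F.~Patras, \emph{Logarithmic derivatives and generalized Dynkin operators}, arXiv:1206.4990.

\bibitem{M} J.~Mostovoy, \emph{Differential graded Lie algebras and Leibniz algebra cohomology}, arXiv:1910.03754.

\bibitem{O} J.-M.~Oudom, \emph{La diagonale en homologie des alg\`ebres de Leibniz}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{320} (1995), 1165--1170.

\bibitem{Pi} T.~Pirashvili, \emph{A subcomplex of Leibniz complex}, arXiv:1904.00121.

\bibitem{Po} G.~Powell, \emph{The primitive filtration of the Leibniz complex}, arXiv:2109.10766.

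\bibitem{Q} D.~Quillen, \emph{Rational homotopy theory}, Ann. of Math. (2) \textbf{90} (1969), 205--295.

\bibitem{R} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{STZ} Y.~Sheng, R.~Tang and C.~Zhu, \emph{The controlling $L_\infty$-algebra, cohomology and homotopy of embedding tensors and Lie--Leibniz triples}, Comm. Math. Phys. \textbf{386} (2021); arXiv:2009.11096.

\bibitem{U} K.~Uchino, \emph{Derived bracket construction and anti-cyclic subcomplex of Leibniz (co)homology complex}, arXiv:1312.7268.

\bibitem{Wei} C.~Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\bibitem{W} D.~Wigner, \emph{An identity in the free Lie algebra}, Proc. Amer. Math. Soc. \textbf{106} (1989), 639--640.

\end{thebibliography}

\end{document}
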